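# Cutting blocking sets in PG(3,q³) and PG(5,q) from two determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Cossidente, Marino and Pavese showed that PG(3,q³) has a minimal cutting blocking set of size 3(q+1)(q²+1), and that PG(5,q) has one of size 7(q+1). We give a short, self-contained proof for every prime power q, including minimality. The sets are explicit. The cutting property comes from a 3×3 determinant in the first case and from a Vandermonde determinant in the second.

## 1. Introduction

A point set $B$ of a projective space is a *cutting* (or *strong*) *blocking set* if $H\cap B$ spans $H$ for every hyperplane $H$. A point $P\in B$ is *essential* if $B\setminus\{P\}$ is not a cutting blocking set. Thus $B$ is *minimal* under inclusion exactly when all its points are essential.

We prove the main theorem of [3] in the following form.

**Theorem.** *Let $q$ be any prime power.*

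**(i)** *$\mathrm{PG}(3,q^3)$ has a minimal cutting blocking set of size $3(q+1)(q^2+1)$. It is a union of three disjoint subgeometries of order $q$.*

**(ii)** *$\mathrm{PG}(5,q)$ has a minimal cutting blocking set of size $7(q+1)$. It is a union of seven disjoint lines, which belong to a Desarguesian spread if $q\ge3$.*

### Previous proofs

The proof of (i) in [3] studies clubs and splashes, classifies line orbits, and finds the third subgeometry by counting. It uses Magma for $q\le4$. Adriaensen, Sziklai and Weiner [1] gave a much shorter existence proof for $q=7$ and for odd $q>9$. Their proof relies on Szőnyi's theorems on small blocking sets in planes. It is not explicit and does not treat minimality.

The proof of (ii) in [3] lists all degenerate Hermitian curves through a frame and excludes them type by type. It uses Magma for minimality when $q\le5$. In the arXiv version, the construction needs an $x\in\mathbb F_q^*$ with $x^3\ne1$, so it does not cover $q=2$ or $q=4$. I know of no other proof of (ii). The general result of Lia and Van de Voorde [9] gives eight lines of $\mathrm{PG}(5,q)$ for large $q$.

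### What is new

The explicit sets (1) and (2) below and their proofs are new. The existence arguments of [1, 3] are replaced by Lemmas 1 and 2. The proofs use only linear algebra and basic facts about finite fields, and no case needs a computer. We also show that the restriction $q\ge 3$ in (ii) is necessary.

The following ideas are borrowed.

- Looking for three Singer orbits with no common transversal line is the strategy of [3]. We use its field formulation, as in [1].
- The criterion that no solid meets all the lines is due to Fancsali and Sziklai [6]. Its translation to Hermitian curves is from [3].
- The test for essential points in Section 3.2 corresponds to the outer minimal codewords of [2].
- Our seven lines come from consecutive points of the cyclic arc of [4, 7, 8], and the Vandermonde step is the usual proof of the BCH bound.
- For $q=2$ we use the known "tetrahedron" [5].

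No result of these papers is assumed.

## 2. Three subgeometries of PG(3,q³)

Put $F=\mathbb F_{q^3}$, $K=\mathbb F_{q^4}$ and $V=\mathbb F_{q^{12}}$. We regard $\mathrm{PG}(3,q^3)$ as the projective space of the $F$-space $V$. All spans in this section are over $F$.

The automorphism $\sigma(v)=v^{q^4}$ of $V$ has order 3, has fixed field $K$, and preserves $F$. For $\lambda\in F$ write $\lambda_j=\sigma^j(\lambda)$, with indices modulo 3.

Choose any $\theta\in K\setminus\mathbb F_{q^2}$ and any $\alpha\in F\setminus\mathbb F_q$. Then $\alpha_0,\alpha_1,\alpha_2$ are distinct. Also $F(\theta)=V$, so **$\theta$ has degree 4 over $F$**. Put $t_j=\theta-\alpha_j$, so that $\sigma(t_j)=t_{j+1}$.

For $a\in V^*$ let
$$\Sigma(a)=\{\langle ay\rangle : y\in K^*\}.$$
The vectors $a,a\theta,a\theta^2,a\theta^3$ form both an $\mathbb F_q$-basis of $aK$ and an $F$-basis of $V$. Hence $\Sigma(a)$ is a subgeometry of order $q$, with $(q+1)(q^2+1)$ points. Our set is
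$$B=\Sigma(1)\cup\Sigma(t_0)\cup\Sigma(t_0t_1).\tag{1}$$

### 2.1. The cutting property

**Lemma 1.** *For all $x,y,z\in K^*$, the vectors $x,\ t_0y,\ t_0t_1z$ are linearly independent over $F$.*

*Proof.* Suppose that
$$\lambda x+\mu t_0y+\nu t_0t_1z=0$$
with $\lambda,\mu,\nu\in F$ not all zero. If $\lambda=0$, replace $(\lambda,x)$ by $(1,0)$, and do likewise for the other two terms. We now have such a relation with $\lambda\mu\nu\neq0$ and $(x,y,z)\in K^3\setminus\{0\}$.

Applying $1,\sigma,\sigma^2$ gives three linear equations with the nonzero solution $(x,y,z)$. Hence $D(\theta)=0$, where
$$
D(X)=\det\begin{pmatrix}
\lambda_0&\mu_0(X-\alpha_0)&\nu_0(X-\alpha_0)(X-\alpha_1)\\
\lambda_1&\mu_1(X-\alpha_1)&\nu_1(X-\alpha_1)(X-\alpha_2)\\
\lambda_2&\mu_2(X-\alpha_2)&\nu_2(X-\alpha_2)(X-\alpha_0)
\end{pmatrix}\in F[X].
$$
Since $\deg D\le3$, the polynomial $D$ must be zero. But at $X=\alpha_0$ only one term of the determinant survives:
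$$D(\alpha_0)=-\lambda_0\mu_2\nu_1(\alpha_0-\alpha_1)(\alpha_0-\alpha_2)^2\ne0.$$
This is a contradiction. ∎

In particular the three subgeometries are pairwise disjoint, so $|B|=3(q+1)(q^2+1)$.

A plane is the kernel of a linear map $V\to F$. This map is not injective on $aK$, because $|aK|>|F|$. So every plane contains a point of each of the three subgeometries. By Lemma 1 these three points span the plane. Thus $B$ is a cutting blocking set.

### 2.2. Minimality

Multiplication by $K^*$ preserves each of the three subgeometries and is transitive on each. The collineation $v\mapsto t_0\sigma(v)$ permutes them cyclically, since $t_0t_1t_2\in K^*$. It therefore suffices to find one essential point.

Let $\varphi(v)\in F$ be the coefficient of $\theta^3$ when $v$ is written in the basis $1,\theta,\theta^2,\theta^3$. The map $\varphi$ commutes with $\sigma$. The bilinear form $\varphi(vw)$ is nondegenerate, because $V$ is a field. Write $\perp$ for orthogonality with respect to this form, and consider the plane $H=t_1^{\perp}$.

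Suppose $y\in K^*$ and $ay\in H$. Applying $\sigma$ and $\sigma^2$ to $\varphi(t_1ay)=0$ shows that $y$ is orthogonal to all three conjugates of $t_1a$. This gives:

- for $a=1$: $\ y\in\langle t_0,t_1,t_2\rangle^\perp=\langle1,\theta\rangle^\perp=\langle1,\theta\rangle$;
- for $a=t_0$: $\ y\in\langle t_0t_1,t_1t_2,t_2t_0\rangle^\perp=\langle1,\theta,\theta^2\rangle^\perp=\langle1\rangle$;
- for $a=t_0t_1$: $\ y\in\langle t_0t_1^2,t_1t_2^2,t_2t_0^2\rangle^\perp$, a space of dimension 1.

In each of the last two cases we used that the three conjugates are independent. Indeed, they are polynomials in $\theta$ of degree at most 3, and at each of $\alpha_0,\alpha_1,\alpha_2$ exactly one of these polynomials is nonzero, a different one each time.

Since $t_0\in\langle1,\theta\rangle$, at most one point of $H\cap B$ lies off the line $\langle1,\theta\rangle$. Such a point exists because $H\cap B$ spans $H$, and it is essential. This proves (i). ∎

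## 3. Seven lines of PG(5,q), for q ≥ 3

Now put $E=\mathbb F_{q^2}$ and $V=\mathbb F_{q^6}$, and write $\bar u=u^q$ for $u\in E$. The projective space of $V$ is $\mathrm{PG}(5,q)$ over $\mathbb F_q$, and it is $\mathrm{PG}(2,q^2)$ over $E$. The subspaces $xE$, for $x\ne0$, are the lines of a Desarguesian spread of the former and the points of the latter.

Let $\omega\in V^*$ have order $q^3+1$, and put $n=q^2-q+1\ge7$. Write $\ell_i$ for $\omega^iE$ as a line of $\mathrm{PG}(5,q)$, and $P_i$ for $\omega^iE$ as a point of $\mathrm{PG}(2,q^2)$. Our set is
$$B=\ell_0\cup\ell_1\cup\dots\cup\ell_6.\tag{2}$$
We have $\omega^i\in E$ if and only if $n\mid i(q-1)$, that is, $n\mid i$. So the seven lines are pairwise disjoint and $|B|=7(q+1)$.

### 3.1. The cutting property

**Lemma 2.** *Let $f,g:V\to E$ be $E$-linear. If $f\bar g-\bar fg$ vanishes at $1,\omega,\dots,\omega^6$, then $f$ and $g$ are linearly dependent over $\mathbb F_q$.*

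*Proof.* Write $f(x)=T(ax)$ and $g(x)=T(bx)$, where $a,b\in V$ and $T(x)=x+x^{q^2}+x^{q^4}$ is the trace to $E$. Then
$$(f\bar g-\bar fg)(x)=\sum_{r\in\{0,2,4\}}\ \sum_{s\in\{1,3,5\}}\bigl(a^{q^r}b^{q^s}-a^{q^s}b^{q^r}\bigr)\,x^{q^r+q^s}.$$
The three terms with $s\equiv r+3\pmod 6$ are constant on the powers of $\omega$. The other six have $s\equiv r\pm1\pmod 6$. With $d=ab^q-a^qb$ and $\eta=\omega^{q+1}$, the hypothesis becomes
$$c+\sum_{j=0}^{5}(-1)^jd^{\,q^j}\bigl(\eta^{q^j}\bigr)^i=0\qquad(i=0,\dots,6),$$
where $c$ does not depend on $i$.

This is a Vandermonde system with nodes $1,\eta,\eta^q,\dots,\eta^{q^5}$. The element $\eta$ has order $n$, and modulo $n$ the seven exponents are
$$0,\ \pm1,\ \pm(q-1),\ \pm q.$$
They are distinct because $q\ge3$ and $n>2q$. Hence $d=0$, which means that $b=0$ or $a/b\in\mathbb F_q$. ∎

Fix an $\mathbb F_q$-linear map $\pi:E\to\mathbb F_q$ with kernel $\mathbb F_q$. The map $f\mapsto\pi\circ f$, from $E$-linear forms on $V$ to $\mathbb F_q$-linear forms on $V$, is injective and hence bijective. So the solids of $\mathrm{PG}(5,q)$ are exactly the subspaces
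$$S(f,g)=\{x: f(x)\in\mathbb F_q,\ g(x)\in\mathbb F_q\},$$
where $f,g$ are $E$-linear forms that are independent over $\mathbb F_q$.

If $S(f,g)$ meets $\ell_i$, then $f\bar g-\bar fg$ vanishes at $\lambda\omega^i$ for some $\lambda\in E^*$, and hence at $\omega^i$. By Lemma 2, no solid meets all seven lines. A hyperplane $H$ does meet all seven, so $H\cap B$ lies in no solid. Thus $B$ is a cutting blocking set.

### 3.2. Minimality

**Hermitian curves.** We first recall some standard linear algebra. The Hermitian forms
$$h(x)=\sum_{r,s=1}^3 m_{rs}x_r\bar x_s,\qquad m_{sr}=\bar m_{rs},$$
on $V\cong E^3$ make up a 9-dimensional $\mathbb F_q$-space. A *curve* will mean a nonzero form up to a scalar, together with its zero set in $\mathrm{PG}(2,q^2)$. It is *singular* if $\det(m_{rs})=0$.

Containing a given point is one linear condition on $h$. Containing a given line is four linear conditions: for the line $x_3=0$, the upper left $2\times2$ block must vanish. In particular, a curve containing a line is singular. Conversely, a singular form involves only two suitably chosen coordinates. A binary Hermitian form has a nontrivial zero, since the norm $E\to\mathbb F_q$ is onto. So every singular curve contains a line.

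A form vanishing on the line $g=0$ equals $u\bar g+\bar ug$ for some linear form $u$. Writing $u=\varepsilon f$ with $\bar\varepsilon=-\varepsilon\ne0$, we see that every singular curve has an equation
$$f\bar g-\bar fg=0,\qquad f,g\text{ independent over }\mathbb F_q.$$
Its zero set is the union of the lines $\beta f+\gamma g=0$ with $(\beta:\gamma)\in\mathrm{PG}(1,q)$. This is either a single line or a *cone*, consisting of $q+1$ lines through a *vertex*. A cone contains no further line. Lemma 2 now says:

> $(\ast)$ No singular curve contains all of $P_0,\dots,P_6$.

No three of the $P_i$ are collinear. Otherwise their line and the other four points would impose at most eight conditions, contradicting $(\ast)$.

Fix $k\in\{0,\dots,6\}$ and let $A=\{P_i:i\ne k\}$.

**Lemma 3.** *Some cone through $A$ has a line that contains no point of $A$, except possibly the vertex.*

*Proof.* Call the 15 lines joining two points of $A$ *secants*. A secant and the other four points of $A$ impose eight conditions, so they lie on a curve. This curve is singular and is not a single line, so it is a cone. It is unique, since otherwise a linear combination of two such curves would also contain $P_k$, contradicting $(\ast)$. Thus **each secant lies on exactly one cone through $A$**. Uniqueness also shows that the eight conditions are independent.

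Suppose the lemma is false, and consider any cone through $A$.

- If its vertex is not in $A$, each of its $q+1$ lines contains one or two of the six points. So it contains exactly $6-(q+1)=5-q$ secants.
- If its vertex is in $A$, its lines are exactly the five secants through the vertex. So $q=4$.

For $q\ge5$, no cone through $A$ can contain a secant, a contradiction. For $q=3$, the cones partition the 15 secants into pairs, again a contradiction.

Let $q=4$. There is at most one cone of the second kind, since two would share a secant. So there are at least $1+10=11$ cones through $A$.

On the other hand, the curves through $A$ are the points of a projective plane $\mathrm{PG}(2,4)$, and the cones lie on the cubic $\det=0$ in this plane. Every line of this plane contains a curve through $P_k$, which is nonsingular by $(\ast)$. So every line meets the cubic in at most three points, counted with multiplicity. Of the five lines through a point $Q$ of the cubic, at least one meets it at least twice at $Q$: the tangent, or any line if $Q$ is a singular point. Hence the cubic has at most $1+1+4\cdot2=10$ points, a contradiction. ∎

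Write the cone of Lemma 3 as $f\bar g-\bar fg=0$, where $g=0$ is the line given by the lemma. For each $i\ne k$, either $P_i$ is the vertex, or $g(\omega^i)\neq0$ and $f(\omega^i)/g(\omega^i)\in\mathbb F_q$. In both cases $f=c_ig$ on $\omega^iE$ for some $c_i\in\mathbb F_q$. Therefore the hyperplane $H=\{x:g(x)\in\mathbb F_q\}$ satisfies
$$H\cap\ell_i\subseteq S(f,g)\qquad(i\ne k).$$

By $(\ast)$ we have $g(\omega^k)\ne0$, so $H\cap\ell_k$ is a single point. This point is essential, because the rest of $H\cap B$ lies in the solid $S(f,g)$.

Multiplication by $E^*$ preserves $B$ and is transitive on the points of $\ell_k$. So every point of $\ell_k$ is essential. Since $k$ was arbitrary, this proves (ii) for $q\ge3$. ∎

## 4. Seven lines of PG(5,2)

Represent $\mathrm{PG}(5,2)$ by the even-weight vectors of $\mathbb F_2^7$. Let $B$ consist of the $21=7(2+1)$ vectors of weight two. Those supported inside a given triple of coordinates form a line. So the seven triples of a Fano plane partition $B$ into seven lines.

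A hyperplane consists of the vectors having even weight on both $I$ and its complement, for some nonempty proper subset $I$ of the coordinates. It is spanned by the weight-two vectors that it contains, so $B$ is a cutting blocking set. For $I=\{i,j\}$, the vector $e_i+e_j$ is the only one of these with nonzero $i$-th coordinate, so it is essential. This completes the proof of the Theorem. ∎

**Remark.** For $q=2$, no seven lines of a Desarguesian spread form a minimal cutting blocking set.

Use the notation of Section 3, and let $\mathcal P$ be a point set of $\mathrm{PG}(2,4)$. The union of the corresponding spread lines fails to be cutting exactly when its intersection with some hyperplane $\{x: g(x)\in\mathbb F_2\}$ lies in a solid $S(f,g)$. This says that $f(x)\in\{0,g(x)\}$, that is $f(x)(f+g)(x)=0$, for all $xE\in\mathcal P$. So it happens exactly when $\mathcal P$ is covered by two lines.

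If the union is a minimal cutting blocking set, then for each $P\in\mathcal P$ some product of two linear forms vanishes on $\mathcal P\setminus\{P\}$ but not at $P$. These products are linearly independent in the 6-dimensional space of ternary quadratic forms. Hence $|\mathcal P|\le6$.
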